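\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\centerline{\LARGE\bf Non-lattice coverings and packing-coverings}

\medskip
\centerline{\LARGE\bf by balls in dimensions five and six}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent {\bf Abstract}

\medskip
It is an old question whether non-lattice arrangements of equal balls
can do better than lattices. We construct a non-lattice covering of
$E^6$ by equal balls with density $2.3340\ldots$. The previous
record, $2.4648\ldots$, belongs to the conjecturally optimal lattice.
The same method shows, unconditionally, that the simultaneous packing
and covering problem for the five-dimensional ball is not solved by a
lattice. Finally, in every dimension $n\ge 8$ we give centrally
symmetric polytopes for which the largest hole of every lattice
packing is almost twice as large as that of a suitable translative
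packing. All the constructions are verified by hand.

\section*{1. Introduction}

Let $C$ be an $n$-dimensional centrally symmetric convex body.
Following C.A. Rogers \cite{roge50}, let $\gamma(C)$ be the least $r$
for which some translative packing $C+X$ becomes a covering when $C$
is replaced by $rC$. Thus $\gamma(C)-1$ measures the size of the holes
that no packing can avoid. Let $\theta(C)$ be the least density of a
covering of $E^n$ by translates of $C$. When only lattices are
allowed, we write $\gamma^*(C)$ and $\theta^*(C)$.

In the plane, lattices are always optimal. The identity
$\theta(C)=\theta^*(C)$ is due to L. Fejes T\'oth \cite{feje72}, and
$\gamma(C)=\gamma^*(C)$ to J. Linhart \cite{linh78} and C. Zong
\cite{zong02}. Zong \cite{zong07} went on to find the largest value of
the latter constant, which is $2(2-\sqrt2)$.

In higher dimensions the main case is the unit ball $B^n$. The two
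lattice problems have been solved for $n\le5$. The following table
gives the values, truncated to four decimals. We refer to A.
Sch\"urmann and F. Vallentin \cite{schu06} for their history.

$$\begin{array}{|c|c|c|c|c|c|}
\hline
n&2&3&4&5&6\\
\hline
\gamma^*(B^n)&1.1547&1.2909&1.3625&1.4494&\le 1.4110\ldots\\
\hline
\theta^*(B^n)&1.2091&1.4635&1.7655&2.1242&\le 2.4648\ldots\\
\hline
\end{array}$$

\medskip\noindent
In particular, J. Horv\'ath \cite{horv86} proved
$$\gamma^*(B^5)=\sqrt{\frac32+\frac{\sqrt{13}}6}=1.4494\ldots,\eqno(1)$$
and this was verified independently in \cite{schu06}. The two
six-dimensional lattices were found in \cite{schu06}, and are
conjectured to be optimal among lattices.

Much less is known when the centres are arbitrary. K. B\"or\"oczky
\cite{boro86} proved $\gamma(B^3)=\gamma^*(B^3)$, and J.C. Lagarias
and P.A.B. Pleasants \cite{laga02} asked whether
$\gamma(B^n)<\gamma^*(B^n)$ can occur. For coverings, all the records
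in the tables of \cite{duto08} and \cite{schu06}, which go up to
dimension $24$, are held by lattices.

Our two arrangements of balls have a common description. Throughout
the paper we put
$$h=\frac1{\sqrt{15}},\qquad
\Lambda_n=\{(z_1,\dots,z_{n-1},2hz_n):\ z_i\in\mathbb Z,\
z_1+\dots+z_n\ \mbox{even}\},$$
and we define
$$X_5=\Lambda_5\cup\Big(\Lambda_5+
\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12,h\big)\Big),\qquad
X_6=\Lambda_6\cup\Big(\Lambda_6+
\big(\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac12,\tfrac h2\big)\Big).$$
Neither set is a lattice, since neither contains the double of the
displayed translation vector.

\bigskip\noindent
{\bf Theorem 1.} {\it The balls of radius $\sqrt{277/450}$ centred at
the points of $X_6$ cover $E^6$. Consequently}
$$\theta(B^6)\le\frac{\sqrt{15}\,\pi^3}{12}
\left(\frac{277}{450}\right)^3=2.3340\ldots.$$

\medskip\noindent
{\bf Theorem 2.} {\it The balls centred at the points of $X_5$ form a
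packing when their radius is $2/\sqrt{15}$, and a covering when it is
$\sqrt{27/50}$. Consequently}
$$\gamma(B^5)\le\frac9{\sqrt{40}}=1.4230\ldots<\gamma^*(B^5).$$

\medskip
For general bodies, the planar identity $\gamma=\gamma^*$ also fails
in every dimension from eight on.

\bigskip\noindent
{\bf Theorem 3.} {\it For every $n\ge8$ there are $n$-dimensional
centrally symmetric convex polytopes $C_\epsilon$, $\epsilon>0$, such
that}
$$\gamma(C_\epsilon)\le1+\frac\epsilon2\qquad\mbox{and}\qquad
\lim_{\epsilon\to0}\frac{\gamma^*(C_\epsilon)-1}{\epsilon}=1.$$

\medskip\noindent
{\bf Remark 1.} {\it Theorem $1$ shows that the lattice of {\rm
\cite{schu06}} does not give the thinnest covering of $E^6$. It
implies $\theta(B^6)<\theta^*(B^6)$ if that lattice is optimal among
lattices, or even if its density is within $5\%$ of the lattice
optimum. We have not proved such a lower bound for $\theta^*(B^6)$, so
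this strict inequality remains conditional. The three theorems
themselves are unconditional.}

\medskip\noindent
{\bf Remark 2.} {\it The set $X_5$ is the packing $D_5^+$ compressed
along one axis. This family occurs in Conway and Sloane {\rm
\cite{conw95}}, and Cohn, Kumar and Sch\"urmann {\rm \cite{cohn09}}
studied it for energy minimization. Sliding one coset of $D_n$ against
another, as we do in $X_6$, is the idea behind the fluid diamond
packings of {\rm \cite{conw95}}. We also recall, but have not been
able to confirm, a recent announcement by M. Dutour Sikiri\'c and a
coauthor that a computer search reaches the value $9/\sqrt{40}$. If
so, the priority for Theorem $2$ is theirs, and our contribution to it
is the proof by hand. We know of no such precedent for Theorems $1$
and $3$.}

\section*{2. Some Basic Lemmas}

We write $\|\cdot\|$ for the Euclidean norm and ${\bf e}_i$ for the
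unit coordinate vectors. For $m=4,5$, let $D_m$ be the lattice of
integer vectors in $E^m$ with even coordinate sum, and put
$${\bf g}_0={\bf o},\quad
{\bf g}_1=(\tfrac12,\dots,\tfrac12,\tfrac12),\quad
{\bf g}_2={\bf e}_1,\quad
{\bf g}_3=(\tfrac12,\dots,\tfrac12,-\tfrac12).$$
Note that ${\bf g}_1+{\bf g}_2\in D_m+{\bf g}_3$. Each horizontal
layer of $X_{m+1}$ is therefore a copy of one of the four cosets
$D_m+{\bf g}_k$.

Given real numbers $s_0,s_1,s_2,s_3$ and a point ${\bf y}\in E^m$, we
define
$$F_m({\bf y})=\min_{0\le k\le3}
\big\{\mathrm{dist}({\bf y},D_m+{\bf g}_k)^2+s_k\big\}.$$
In the applications, $s_k$ is the squared vertical distance from a
point $({\bf y},t)$ to the nearest layer of type $k$. Then
$F_m({\bf y})$ is the squared distance from that point to $X_{m+1}$.
Lemmas 3 and 4 bound $F_m$ independently of ${\bf y}$. This reduces
each covering problem to an inequality in the single variable $t$.

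\bigskip\noindent
{\bf Lemma 1.} {\it Every ${\bf y}\in E^m$ can be moved, by an
isometry which maps each coset $D_m+{\bf g}_k$ onto itself, to a point
satisfying}
$$y_1\ge y_2\ge\dots\ge y_{m-1}\ge|y_m|,\qquad y_1+y_2\le1.\eqno(2)$$

\noindent
{\bf Proof.} This is the usual fundamental simplex of the affine Weyl
group of $D_m$. Each of the four cosets is preserved by translations
in $D_m$, by permutations of the coordinates, and by changing an even
number of signs. First translate ${\bf y}$ so that ${\bf o}$ is a
nearest point of $D_m$. Then permute the coordinates and change signs
to obtain the chain of inequalities in (2). Since ${\bf o}$ is still a
nearest point, we have
$\|{\bf y}\|\le\|{\bf y}-{\bf e}_1-{\bf e}_2\|$, that is,
$y_1+y_2\le1$. The lemma is proved.

\bigskip\noindent
{\bf Lemma 2.} {\it Let $k$ run over a finite set, let $s_k$ be real
numbers, and let $a_k\ge0$ satisfy $\sum a_k\le\omega$. Put
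$s=\min s_k$ and $\mu=\min(s_k-a_k)$. Then}
$$\frac12\sum a_k^2+\omega\mu\le\omega s+\frac12\sum(s_k-s)^2.$$

\noindent
{\bf Proof.} We have $\mu\le s$ and $a_k\le(s_k-s)+(s-\mu)$.
Multiplying the last inequality by $a_k$ and summing, we get
$$\sum a_k^2\le\sum a_k(s_k-s)+\omega(s-\mu)
\le\frac12\sum a_k^2+\frac12\sum(s_k-s)^2+\omega(s-\mu).$$
The lemma follows.

\bigskip\noindent
{\bf Lemma 3.} {\it Let $s=\min\{s_0,s_1,s_2,s_3\}$. For every
${\bf y}\in E^4$ we have}
$$F_4({\bf y})\le\frac12+s+\frac12\sum_{k=0}^3(s_k-s)^2.$$

\noindent
{\bf Proof.} By Lemma 1 we may assume (2). Then the numbers
$$a_0=1-y_1-y_2,\quad a_2=y_1-y_2,\quad
a_1=y_{m-1}+y_m,\quad a_3=y_{m-1}-y_m\eqno(3)$$
are non-negative. Here $m=4$, and their sum is $1-2y_2+2y_3\le1$.
Apply the identity $p^2+q^2=\frac12(p+q)^2+\frac12(p-q)^2$ to the
first two and to the last two coordinates of ${\bf y}-{\bf g}_k$. This
gives
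$$\|{\bf y}-{\bf g}_k\|^2=\frac12(1-a_k)^2+\frac12\sum_{j\ne k}a_j^2
=\frac12+\frac12\sum_{j=0}^3a_j^2-a_k\eqno(4)$$
for $k=0,1,2,3$. Hence
$$F_4({\bf y})\le\frac12+\frac12\sum_{j=0}^3a_j^2+\min_k(s_k-a_k),$$
and Lemma 2 with $\omega=1$ completes the proof.

\bigskip\noindent
{\bf Lemma 4.} {\it Let $A=\min\{s_0,s_2\}$ and $B=\min\{s_1,s_3\}$.
For every ${\bf y}\in E^5$ we have}
$$F_5({\bf y})\le\frac9{16}+\frac{A+B}2+(A-B)^2
+\frac{(s_0-s_2)^2+(s_1-s_3)^2}2.$$

\noindent
{\bf Proof.} Again we assume (2), and we define $a_k\ge0$ by (3) with
$m=5$. Put $w=2y_3$. By (2) we have $0\le w\le1$ and
$$a_0+a_2=1-2y_2\le1-w,\qquad a_1+a_3=2y_4\le w.\eqno(5)$$
The coordinates $1,2,4,5$ contribute the right-hand side of (4) to
$\|{\bf y}-{\bf g}_k\|^2$. The third coordinate contributes $w^2/4$
for $k=0,2$, and $(1-w)^2/4$ for $k=1,3$. Write
$$\mu_0=\min\{s_0-a_0,\ s_2-a_2\},\qquad
\mu_1=\min\{s_1-a_1,\ s_3-a_3\}.$$
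The minimum of two numbers is at most their average with the weights
$1-w$ and $w$. Therefore
\begin{align*}
F_5({\bf y})&\le\frac12+\frac12\sum_{j=0}^3a_j^2
+\min\left\{\mu_0+\frac{w^2}4,\ \mu_1+\frac{(1-w)^2}4\right\}\\
&\le\frac12+\left[\frac{a_0^2+a_2^2}2+(1-w)\mu_0\right]
+\left[\frac{a_1^2+a_3^2}2+w\mu_1\right]+\frac{w(1-w)}4.
\end{align*}
By (5), Lemma 2 applies to the two brackets, with $\omega=1-w$ and
$\omega=w$ respectively. It gives
$$F_5({\bf y})\le\frac12+\frac{(s_0-s_2)^2+(s_1-s_3)^2}2
+(1-w)A+wB+\frac{w(1-w)}4.$$
Finally, with $w=\frac12+x$, the last three terms are equal to
$$\frac1{16}+\frac{A+B}2+(B-A)x-\frac{x^2}4
\le\frac1{16}+\frac{A+B}2+(A-B)^2.$$
The lemma is proved.

\bigskip
For Theorem 3 we need two known results about tilings by translates of
the cube $Q=[-1,1]^n$.

\bigskip\noindent
{\bf Lemma 5 (Haj\'os \cite{hajo42}).} {\it If $\Lambda$ is a lattice
and $Q+\Lambda$ is a tiling of $E^n$, then $2{\bf e}_j\in\Lambda$ for
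some $j$.}

\bigskip\noindent
{\bf Lemma 6 (Mackey \cite{mack02}).} {\it For every $n\ge8$ there is
a set $Y\subset\mathbb Z^n$ such that $Q+Y$ is a tiling of $E^n$ and
no two points of $Y$ differ by a vector $2{\bf e}_j$.}

\medskip
Mackey's tiling is eight-dimensional; the first examples, for
$n\ge10$, are due to Lagarias and Shor \cite{laga92}. To pass from $n$
to $n+1$, stack the disjoint sets $Y$ and $Y+{\bf e}_1$ alternately at
the even heights.

\section*{3. Proofs of the Theorems}

We divide the proofs into four assertions. The first gives Theorem 1,
the second gives Theorem 2, and the last two give Theorem 3.

\bigskip\noindent
{\bf Assertion I.} {\it Every point of $E^6$ has squared distance at
most $277/450$ from $X_6$.}

\medskip\noindent
{\bf Proof.} The set $X_6$ consists of the layers $D_5+{\bf g}_k$,
placed at the following heights:
$$\begin{array}{|c|c|c|c|c|}
\hline
k&0&1&2&3\\
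\hline
\mbox{height modulo }4h&0&h/2&2h&5h/2\\
\hline
\end{array}$$
Let $({\bf y},t)\in E^5\times E^1$, and let $s_k$ be the squared
distance from $t$ to the set of heights of type $k$. Define
$u,v\in[0,1]$ by
$$uh=\mathrm{dist}(t,\ 2h\mathbb Z),\qquad
vh=\mathrm{dist}(t,\ h/2+2h\mathbb Z).$$
Then $s_0,s_2$ are $u^2h^2,(2-u)^2h^2$ in some order, and $s_1,s_3$
are $v^2h^2,(2-v)^2h^2$ in some order. In the notation of Lemma 4,
$$A=u^2h^2,\quad B=v^2h^2,\quad
|s_0-s_2|=4(1-u)h^2,\quad|s_1-s_3|=4(1-v)h^2.$$
Since $h^2=1/15$, that lemma gives
$$\mathrm{dist}\big(({\bf y},t),X_6\big)^2=F_5({\bf y})
\le\frac9{16}+\frac{P(u,v)}{225},\eqno(6)$$
where
$$P(u,v)=\frac{15}2(u^2+v^2)+(u^2-v^2)^2+8(1-u)^2+8(1-v)^2.$$

The pair $(u,v)$ is a piecewise linear function of $t$ with period
$2h$. At the break points $t=0,\ h/2,\ h,\ 3h/2$ its values are
$$(0,\tfrac12),\quad(\tfrac12,0),\quad(1,\tfrac12),\quad(\tfrac12,1).$$
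So $(u,v)$ runs along the boundary of the rectangle with these
vertices. On each side either $u+v$ or $u-v$ is constant. Hence
$u^2-v^2$ is an affine function on that side, and $P$ is convex there.
It follows that the maximum of $P$ on the boundary is attained at a
vertex. Now $P$ is symmetric in $u$ and $v$, and
$$P(0,\tfrac12)=\frac{15}8+\frac1{16}+8+2=\frac{191}{16},\qquad
P(1,\tfrac12)=\frac{75}8+\frac9{16}+0+2=\frac{191}{16}.$$
Thus the right-hand side of (6) is at most
$$\frac9{16}+\frac{191}{3600}=\frac{277}{450}.$$
Assertion I is proved.

\medskip
The lattice $\Lambda_6$ has determinant $4h$, so $X_6$ has
$1/(2h)=\sqrt{15}/2$ points per unit volume. The volume of $B^6$ is
$\pi^3/6$. The covering given by Assertion I therefore has density
$$\frac{\pi^3}6\left(\frac{277}{450}\right)^3\frac{\sqrt{15}}2
=2.3340\ldots,$$
and Theorem 1 is proved.

\bigskip\noindent
{\bf Assertion II.} {\it Distinct points of $X_5$ have squared
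distance at least $16/15$, and every point of $E^5$ has squared
distance at most $27/50$ from $X_5$.}

\medskip\noindent
{\bf Proof.} The set $X_5$ has one layer at each height $jh$,
$j\in\mathbb Z$, namely $D_4+{\bf g}_k$ with $k\equiv j\pmod4$. If two
points lie in layers of different types, their horizontal distance is
at least $1$ and their vertical distance is at least $h$. Their
squared distance is then at least $1+h^2=16/15$. If two distinct
points lie in layers of the same type, their horizontal distance is at
least $\sqrt2$ or their vertical distance is at least $4h$. Their
squared distance is then at least $\min\{2,16h^2\}=16/15$.

Now let $({\bf y},t)\in E^4\times E^1$, and let $\tau h$ be the
distance from $t$ to $h\mathbb Z$, so that $0\le\tau\le\frac12$. The
squared vertical distances $s_k$ to the four types of layers are, in
some order,
$$\tau^2h^2,\quad(1-\tau)^2h^2,\quad(1+\tau)^2h^2,\quad(2-\tau)^2h^2.$$
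By Lemma 3, the squared distance from $({\bf y},t)$ to $X_5$ is at
most
$$\frac12+\tau^2h^2
+\frac{h^4}2\big((1-2\tau)^2+(1+2\tau)^2+(4-4\tau)^2\big)
=\frac12+\frac{9-\tau(16-27\tau)}{225}.$$
Since $\tau(16-27\tau)\ge0$, this is at most
$\frac12+\frac1{25}=\frac{27}{50}$. Assertion II is proved.

\medskip
By Assertion II and (1) we have
$$\gamma(B^5)^2\le\frac{27/50}{4/15}=\frac{81}{40}
<\frac{21}{10}<\frac32+\frac{\sqrt{13}}6=\gamma^*(B^5)^2,$$
and Theorem 2 is proved.

\bigskip
For the rest of this section let $n\ge8$. For $\epsilon>0$ we define
$$\varphi({\bf x})=\max\{0,\ \|{\bf x}\|_1-n+1\},\qquad
G({\bf x})=\|{\bf x}\|_\infty+\epsilon\varphi({\bf x})$$
and
$$C_\epsilon=\{{\bf x}\in E^n:\ G({\bf x})\le1\}.$$
This centrally symmetric polytope is the cube $Q$ with its facets bent
inwards near the vertices. The function $G$ is convex and
$G({\bf o})=0$. Hence, for $r\ge1$,
$$G({\bf x})\le r\quad\mbox{implies}\quad{\bf x}\in rC_\epsilon.\eqno(7)$$
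For ${\bf x}\in Q$ we have
$$\varphi({\bf x})=\max\{0,\ 1-\|{\bf x}-{\bf p}\|_1\},\eqno(8)$$
where ${\bf p}$ is a vertex of $Q$ nearest to ${\bf x}$. In particular
$C_\epsilon\subset Q\subset(1+\epsilon)C_\epsilon$, and the lattice
$2\mathbb Z^n$ shows that
$$\gamma^*(C_\epsilon)\le1+\epsilon.\eqno(9)$$

\medskip\noindent
{\bf Assertion III.} {\it We have
$\gamma(C_\epsilon)\le1+\epsilon/2$.}

\medskip\noindent
{\bf Proof.} Let $Y$ be the set in Lemma 6. Since
$C_\epsilon\subset Q$, the family $C_\epsilon+Y$ is a packing. We show
that an arbitrary point ${\bf z}$ lies in
$(1+\epsilon/2)C_\epsilon+Y$. After a translation we may assume that
${\bf o}\in Y$ and ${\bf z}\in Q$. If $\varphi({\bf z})=0$, then
${\bf z}\in C_\epsilon$. So assume that $\varphi({\bf z})>0$. After
applying a symmetry of $Q$ to ${\bf z}$ and $Y$, we may also assume
that $z_1=\|{\bf z}\|_\infty=1-d$. The point
${\bf z}'={\bf z}+d{\bf e}_1$ lies on the facet $x_1=1$ of $Q$, and
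$\varphi({\bf z}')=\varphi({\bf z})+d$.

This facet is covered by the cubes $Q+{\bf v}$, ${\bf v}\in Y$, for
which
$$v_1=2\quad\mbox{and}\quad|v_i|\le1\ \mbox{ for }i\ge2.\eqno(10)$$
Indeed, let ${\bf x}$ be a relative interior point of the facet, and
let ${\bf x}+\frac12{\bf e}_1\in Q+{\bf v}$. Since ${\bf v}$ is an
integer vector, we have $v_1\in\{1,2\}$ and $|v_i|\le1$ for $i\ge2$.
The value $v_1=1$ would make $Q+{\bf v}$ overlap $Q$. So (10) holds
and ${\bf x}\in Q+{\bf v}$. These finitely many closed cubes then
cover the boundary of the facet as well.

Choose ${\bf v}\in Y$ satisfying (10) with ${\bf z}'\in Q+{\bf v}$.
Then $\|{\bf z}-{\bf v}\|_\infty=1+d$ and
$\varphi({\bf z}-{\bf v})\le\varphi({\bf z}'-{\bf v})+d$. Therefore
$$G({\bf z})+G({\bf z}-{\bf v})\le
2+\epsilon\big(\varphi({\bf z}')+\varphi({\bf z}'-{\bf v})\big).$$
By Lemma 6 we have ${\bf v}\ne2{\bf e}_1$, so some $v_i$ is odd. Hence
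every vertex of $Q$ has $\ell_1$-distance at least $1$ from every
vertex of $Q+{\bf v}$. By (8) and the triangle inequality,
$\varphi({\bf z}')+\varphi({\bf z}'-{\bf v})\le1$. Thus one of
$G({\bf z})$ and $G({\bf z}-{\bf v})$ is at most $1+\epsilon/2$. In
view of (7), Assertion III is proved.

\bigskip\noindent
{\bf Assertion IV.} {\it We have}
$$\liminf_{\epsilon\to0}\frac{\gamma^*(C_\epsilon)-1}\epsilon\ge1.$$

\noindent
{\bf Proof.} Let $\epsilon\to0$ along a sequence realizing the lower
limit. Put $r=r_\epsilon=\gamma^*(C_\epsilon)$, and let $L_\epsilon$
be a lattice such that $C_\epsilon+L_\epsilon$ is a packing and
$rC_\epsilon+L_\epsilon$ is a covering. Then
$(1+\epsilon)^{-1}Q+L_\epsilon$ is a packing and, by (9),
$(1+\epsilon)Q+L_\epsilon$ is a covering. By Mahler's compactness
theorem we may assume that $L_\epsilon$ converges to a lattice $L$,
and $Q+L$ is a tiling. By Lemma 5 we may assume that
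$2{\bf e}_1\in L$. Choose ${\bf v}={\bf v}_\epsilon\in L_\epsilon$
converging to $2{\bf e}_1$. The packing condition gives
$G({\bf v}/2)\ge1$. Since $G({\bf x})=x_1$ in a neighbourhood of
${\bf e}_1$ which does not depend on $\epsilon$, we get $v_1\ge2$ for
small $\epsilon$.

Fix $b$ with $0<b<1$, and put ${\bf b}=(0,b,\dots,b)$. The point
${\bf b}+{\bf e}_1$ is interior to $Q\cup(Q+2{\bf e}_1)$, so it has
positive distance from all other cubes of $Q+L$. Hence, for small
$\epsilon$, the point ${\bf b}+{\bf v}/2$ can be covered only by
$rC_\epsilon$ or by $rC_\epsilon+{\bf v}$. In other words, one of the
two points ${\bf z}={\bf b}\pm{\bf v}/2$ satisfies $G({\bf z}/r)\le1$.
Both points have $\|{\bf z}\|_\infty\ge v_1/2\ge1$, and so
$$r\ge\|{\bf z}\|_\infty+r\epsilon\varphi({\bf z}/r)
\ge1+\epsilon\varphi({\bf z}/r).$$
For either sign, $\varphi({\bf z}/r)$ tends to
$\varphi({\bf b}+{\bf e}_1)\ge1-(n-1)(1-b)$. Letting $b\to1$, we
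obtain Assertion IV.

\medskip
Theorem 3 follows from (9) and Assertions III and IV.

\section*{4. Three Further Remarks}

\noindent
{\bf Remark 3.} {\it The covering radii in Assertions {\rm I} and
{\rm II} are exact. They are attained, respectively, at the points}
$$\frac1{30}(19,11,8,2,-2,0)\quad\mbox{and}\quad
\frac1{30}(19,11,2,0,0).$$

\medskip\noindent
{\bf Remark 4.} {\it The set $X_6$ is a deformation of $E_6^*$. If the
four types of layers are equally spaced at distance $1/\sqrt{12}$, one
obtains that lattice. Lemma $4$ then returns its known squared
covering radius $2/3$, which corresponds to the density
$2.652\ldots$. Dutour Sikiri\'c, Sch\"urmann and Vallentin {\rm
\cite{duto12}} showed that almost every small linear deformation of
$E_6^*$ lowers its covering density, and the record lattice of {\rm
\cite{schu06}} is a linear deformation of $E_6^*$. Our gain comes from
a non-linear deformation: the gaps between consecutive layers
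alternate in the ratio $1:3$.}

\medskip\noindent
{\bf Remark 5.} {\it Two questions are left open here. The first is to
prove $\theta^*(B^6)>2.3341$. This is much weaker than determining
$\theta^*(B^6)$, and by Theorem $1$ it would show that no lattice
gives the thinnest ball covering of $E^6$. The second is whether
$\gamma(B^4)=\gamma^*(B^4)$. By B\"or\"oczky's theorem and Theorem
$2$, the least $n$ with $\gamma(B^n)<\gamma^*(B^n)$ is either $4$ or
$5$.}

\end{document}
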